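\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\title[Distortion on metric surfaces]{Distortion on metric surfaces without uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nloc}{N^{1,2}_{\mathrm{loc}}}
\newcommand{\Lloc}{L_{\mathrm{loc}}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\FDP}{\operatorname{FDP}}
\newcommand{\FDA}{\operatorname{FDA}}

\begin{document}

\begin{abstract}
Meier and Rajala compared the analytic distortion and the distortion along paths of a sense-preserving Sobolev map $f\colon X\to\R^2$ on a metric surface $X$. We give a short proof of their theorem from Eilenberg's inequality, classical density theorems and plane topology. It uses no uniformization of $X$ and no openness or discreteness of $f$. The proof also improves the constants and removes the assumption that the distortion be locally integrable.
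\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of a theorem of Meier and Rajala \cite{MR25}, which compares two ways of measuring the distortion of a map from a metric surface to the plane. Throughout, $X$ is a \emph{metric surface}: a metric space which is homeomorphic to a planar domain and whose Hausdorff measure $\hm^2$ is locally finite.

We first recall the terminology of \cite{MR25}. A map $f\in\Nloc(X,\R^2)$ is \emph{sense-preserving} if $\deg(y,f,\Omega)\geq1$ whenever $\Omega\subset X$ is a domain with compact closure, $f|_{\partial\Omega}$ is continuous, and $y\in f(\Omega)\setminus f(\partial\Omega)$. The degree is determined by $f|_{\partial\Omega}$ and vanishes on the unbounded component of $\R^2\setminus f(\partial\Omega)$. To such a map we attach its minimal weak upper gradient $\rho_f^u$, its maximal weak lower gradient $\rho_f^l$ (see Section \ref{sec:gradients}), and its Jacobian
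\[
J_f(x)=\limsup_{r\to0}\frac{\hm^2(f(\overline B(x,r)))}{\pi r^2}.
\]

The class $\FDP(X,\R^2)$ of maps with \emph{finite distortion along paths} consists of the sense-preserving $f$ for which $\rho_f^u\leq K\rho_f^l$ almost everywhere, for some measurable $K\colon X\to[1,\infty)$. The class $\FDA(X,\R^2)$ of maps with \emph{finite analytic distortion} is defined in the same way by $(\rho_f^u)^2\leq CJ_f$, for some measurable $C\colon X\to[1,\infty)$. The two distortions are
\[
K_f=\frac{\rho_f^u}{\rho_f^l}\qquad\text{and}\qquad C_f=\frac{(\rho_f^u)^2}{J_f},
\]
each being given the value $1$ where its denominator vanishes.

\begin{thm}\label{thm:main}
Every sense-preserving $f\in\Nloc(X,\R^2)$ satisfies
\begin{equation}\label{eq:main}
\frac1\pi\,\rho_f^u\rho_f^l\leq J_f\leq4\,\rho_f^u\rho_f^l\quad\text{almost everywhere in }X.
\end{equation}
In particular, the following hold.
\begin{enumerate}
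\item If $f\in\FDA(X,\R^2)$, then $f\in\FDP(X,\R^2)$ and $K_f\leq4\,C_f$ almost everywhere.
\item If $f\in\FDP(X,\R^2)$, then $f\in\FDA(X,\R^2)$ and $C_f\leq\pi K_f$ almost everywhere.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{MR25}, where both constants are $4\sqrt2$ and Part (2) carries the hypothesis $K_f\in\Lloc^1(X)$. Whether that hypothesis can be dropped was left open there.

The proof in \cite{MR25} uses the uniformization theorem of Ntalampekos and Romney \cite{NR22} to split $X$ into a rectifiable and a singular part. It treats the former with an area inequality from \cite{MR24}, and the latter with the Sobolev coarea inequality of \cite{MN24} and a logarithmic estimate. On both parts it needs the theorem that non-constant maps with locally integrable distortion are open and discrete \cite{MR24}. Meier and Rajala have since shown, again through uniformization, that almost every curve meets the singular part in zero length \cite[Theorem 1.8]{MR26}. This can replace their logarithmic estimate, but it leaves the work on the rectifiable part in place.

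We do not split $X$. Suppose that a unit speed curve $\gamma$ passes through $x$, and that $f\circ\gamma$ has speed $\lambda$ at that moment. If a function increases along $\gamma$, plane topology forces its level sets to cross $\gamma$ and travel a definite distance (Lemma \ref{lem:cross}). We use this fact twice. Applied to a coordinate function of $f$, it gives $\lambda\rho_f^l(x)\leq\pi J_f(x)$. Applied to a distance function on $X$, it gives $J_f(x)\leq4\lambda\rho_f^u(x)$. Thus $\pi J_f/\rho_f^l$ acts as an upper gradient and $J_f/(4\rho_f^u)$ as a lower gradient, and \eqref{eq:main} follows from the extremality of $\rho_f^u$ and $\rho_f^l$. In place of discreteness we need only that almost every fiber of $f$ is locally finite.

Several ideas come from earlier work. The preparatory Proposition \ref{prop:levels} is essentially due to Esmayli, Ikonen and Rajala \cite{EIR23}; we prove the crude version that we need. Sweeping out area by the level sets of a coordinate that cross a curve is the starting point of \cite[Section 4.1]{MR25}. The closest precedent for our upper bound is the intrinsic argument of \cite[Sections 3 and 4]{MR26}. It bounds the speed of an area-preserving Lipschitz map along a curve by combining separation, Eilenberg's inequality and a density estimate at the image point. Using coarea to show that level curves are non-exceptional is a standard device, see e.g.\ \cite{EIR23} and \cite{LS26}.

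\section{Preliminaries}

\subsection{Basic notation}
Open and closed balls are written $B(x,r)$ and $\overline B(x,r)$. Lebesgue outer measure on $\R^n$ is written $|\cdot|_n$, and Hausdorff measures are normalized so that $\hm^n=|\cdot|_n$ on $\R^n$. The number of points in $A\cap f^{-1}(y)$ is $N(y,f,A)$. The upper integral $\int^*$ is countably subadditive and satisfies the monotone convergence theorem.

A \emph{curve} in $X$ is always non-constant, rectifiable, and parametrized by arclength on a compact interval. A \emph{continuum} is a compact connected set with more than one point. Every non-empty relatively open subset of a continuum has positive $\hm^1$-measure.

\subsection{Upper and lower gradients}\label{sec:gradients}
A property holds for \emph{almost every curve} if the curves violating it form a family of zero $2$-modulus. Equivalently, some non-negative Borel function in $L^2(X)$ has infinite integral over each of them \cite[Lemma 5.2.8]{HKST15}. In particular, almost every curve spends zero time in a given $\hm^2$-null set.

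A Borel function $h\geq0$ is a \emph{weak upper gradient} of $f$ if $|f(\gamma(b))-f(\gamma(a))|\leq\int_\gamma h\,ds$ for almost every curve $\gamma\colon[a,b]\to X$. A map $f\in\Nloc(X,\R^2)$ has one in $\Lloc^2(X)$, and there is a smallest one $\rho_f^u$, up to null sets \cite[Theorem 6.3.20]{HKST15}. A Borel function $h\geq0$ is a \emph{weak lower gradient} if $h\leq\rho_f^u$ almost everywhere and $\int_\gamma h\,ds\leq\ell(f\circ\gamma)$ for almost every curve on which $f$ is continuous. There is a largest one $\rho_f^l$, up to null sets \cite[Section 7]{MR24}.

From now on we fix a sense-preserving $f\in\Nloc(X,\R^2)$ and finite Borel representatives $\rho_f^l\leq\rho_f^u$. Applying the two defining inequalities to subcurves, we find a Borel function $G\geq1+\rho_f^u$ in $\Lloc^2(X)$ with the following property: if $\int_\gamma G\,ds<\infty$, then $f\circ\gamma$ is absolutely continuous and
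\begin{equation}\label{eq:speed}
\rho_f^l(\gamma(s))\leq|(f\circ\gamma)'(s)|\leq\rho_f^u(\gamma(s))\quad\text{for almost every }s.
\end{equation}
This applies to almost every curve. Conversely, integration shows that a Borel function $h\geq0$ is a weak upper gradient if $|(f\circ\gamma)'|\leq h\circ\gamma$ almost everywhere on almost every curve. It is a weak lower gradient if the reverse inequality holds in the same sense and $h\leq\rho_f^u$ almost everywhere.

\subsection{Hausdorff measures}
\emph{Eilenberg's inequality} \cite[2.10.25]{Fed69} states that for $1$-Lipschitz $w\colon X\to\R$ and Borel $g\geq0$,
\begin{equation}\label{eq:eilenberg}
\int^*\!\!\int_{w^{-1}(t)}g\,d\hm^1\,dt\leq\frac4\pi\int_Xg\,d\hm^2.
\end{equation}
We also use two density estimates. Let $g\geq0$ be an integrable Borel function and $A$ a Borel set. Then, as $r\to0$,
\begin{align}
\int_{B(x,r)\setminus A}g\,d\hm^2&=o(r^2)&&\text{for almost every }x\in A,\label{eq:dens1}\\
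\limsup_{r\to0}\frac1{\pi r^2}\int_{B(x,r)}g\,d\hm^2&\leq g(x)&&\text{for almost every }x\in X.\label{eq:dens2}
\end{align}
The first is \cite[2.10.19(4)]{Fed69}. The second follows by applying the first to $A=\{g<c\}$ for rational $c$, since $\limsup_{r\to0}\hm^2(B(x,r))/(\pi r^2)\leq1$ almost everywhere \cite[2.10.19(5)]{Fed69}.

\subsection{Continua}
We rely on three standard facts.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If a closed subset of $\R^2$ separates two points, then so does one of its components \cite[Theorem V.14.3]{New51}.
\item\label{C2} Let $L\subset X$ be closed, $D\subset X$ compact, and $x\in L\cap D$. Either the component of $x$ in $L\cap D$ meets $\partial D$, or $x$ lies in a compact, relatively open subset of $L$ contained in $D$. This holds because components and quasi-components agree in compact spaces \cite[Theorem 6.1.23]{Eng89}.
\item\label{C3} A continuum of finite $\hm^1$-measure is the image of a curve that visits $\hm^1$-almost every point at most twice \cite[Theorem 4.4]{AO17}.
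\end{enumerate}

Call a Borel set $S\subset X$ \emph{good} if $\int_SG\,d\hm^1<\infty$. A good set has finite $\hm^1$-measure, so any family of disjoint continua in it is countable.

\begin{lemma}\label{lem:good}
If $\Sigma$ is a good continuum, then $f|_\Sigma$ is continuous, and every Borel set $A\subset\Sigma$ satisfies
\[
\int_A\rho_f^l\,d\hm^1\leq\int_{\R^2}N(y,f,A)\,d\hm^1(y)\leq\int_A\rho_f^u\,d\hm^1.
\]
\end{lemma}

\begin{proof}
Parametrize $\Sigma$ by a curve $\gamma$ as in \ref{C3}. The area formula for curves \cite[2.10.13]{Fed69} gives $\int_\gamma G\,ds\leq2\int_\Sigma G\,d\hm^1<\infty$. Thus $f\circ\gamma$ is absolutely continuous, and $f|_\Sigma$ is continuous because $\gamma$ is a quotient map. The times at which $\gamma$ visits a point of $A$ for the first time form a Borel set $T$, which $\gamma$ maps bijectively onto $A$. By the area formula again, the three terms in the claim are the integrals over $T$ of the three terms in \eqref{eq:speed}.
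\end{proof}

\section{Level sets and differentiation of measures}\label{sec:levels}

In this section we assume that $X$ is homeomorphic to $\R^2$ and that $G\in L^2(X)$, so that $\hm^2(X)<\infty$. The only property of $\rho_f^u$ and $\rho_f^l$ that we use is \eqref{eq:speed}. Hence the results apply in a neighborhood of each point of a general metric surface. A \emph{disc} is the image of a closed Euclidean disc under a fixed homeomorphism $\R^2\to X$. We write
\[
m(A)=\int_A\rho_f^u\,d\hm^2\qquad\text{and}\qquad\kappa=8000/\pi.
\]
The value of $\kappa$ has no effect on the constants in Theorem \ref{thm:main}.

For monotone functions, the coarea inequality and the continuity below are \cite[Theorems 1.3 and 1.4]{EIR23}; see \cite[Remark 2.3]{MR24} for sense-preserving maps. Our proof follows the plan of \cite{EIR23}.

\begin{proposition}\label{prop:levels}
The map $f$ is continuous. If $e\in\R^2$ is a unit vector and $v=\langle f,e\rangle$, then
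\begin{equation}\label{eq:coarea}
\int^*\!\!\int_{v^{-1}(t)}g\,d\hm^1\,dt\leq\kappa\int_Xg\,dm\quad\text{for every Borel }g\geq0,
\end{equation}
and $v^{-1}(t)$ is a countable union of good continua for almost every $t$.
\end{proposition}

\begin{proof}
Let $I(x)\subset\R$ be the closed interval between the lower and upper limits of $v$ at $x$, the value $v(x)$ being taken into account. Put $I(E)=\bigcup_{x\in E}I(x)$. The set $L_t=\{x:t\in I(x)\}$ is closed and contains $v^{-1}(t)$. We prove the claims for $L_t$, and then show that $L_t=v^{-1}(t)$.

\smallskip
\emph{Step 1: oscillation.} Let $E\neq\emptyset$ be compact, let $\{\dist(\cdot,E)\leq r\}$ be compact, and put $S_s=\{\dist(\cdot,E)=s\}$. By \eqref{eq:eilenberg}, $S_s$ is good for almost every $s\in(0,r)$. Fix such an $s$ and a point $x\in E$. Since $S_s$ separates $x$ from the complement of a large disc, so does some component $\Sigma$ of $S_s$, by \ref{C1}. Thus $\Sigma$ is a good continuum, and the component $\Omega$ of $x$ in $X\setminus\Sigma$ has compact closure and boundary in $\Sigma$.

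By Lemma \ref{lem:good}, $f|_\Sigma$ is continuous and $v(\Sigma)$ is a compact interval of length at most $\int_\Sigma\rho_f^u\,d\hm^1$. If $\langle y,e\rangle\notin v(\Sigma)$, then $y$ lies in a half-plane disjoint from $f(\partial\Omega)$. Hence $\deg(y,f,\Omega)=0$, and $y\notin f(\Omega)$ because $f$ is sense-preserving. So $v(\Omega)\subset v(\Sigma)$, and therefore $I(x)\subset v(\Sigma)$. Summing over the components $\Sigma$ gives
\begin{equation}\label{eq:enclose}
I(E)\subset v(S_s)\qquad\text{and}\qquad|I(E)|_1\leq\int_{S_s}\rho_f^u\,d\hm^1.
\end{equation}
Take $E=\overline B(x,r)$ and integrate over $s\in(0,r)$. By \eqref{eq:eilenberg},
\begin{equation}\label{eq:osc}
r\,|I(\overline B(x,r))|_1\leq\frac4\pi\,m(B(x,2r))\quad\text{whenever }\overline B(x,2r)\text{ is compact.}
\end{equation}

\emph{Step 2: inequality \eqref{eq:coarea} holds for $L_t$.} It suffices to treat $g=\chi_A$, since every Borel $g\geq0$ is a series of non-negative multiples of such functions. If sets $T_i$ of diameter at most $\delta$ cover a set $Z$, then
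\begin{equation}\label{eq:cover}
\int^*\hm^1_\delta(L_t\cap Z)\,dt\leq\sum_i\diam(T_i)\,|I(T_i)|_1.
\end{equation}
Let $A'$ consist of those $x\in A$ for which $m(B(x,10r))\leq10^3m(B(x,r))$ for arbitrarily small $r$, and let $V\supset A$ be open. The $5r$-covering lemma \cite[Theorem 1.2]{Hei01} gives disjoint small balls $B_i\subset V$ with this doubling property such that the balls $T_i=5B_i$ cover $A'$. By \eqref{eq:osc}, the sum in \eqref{eq:cover} is at most $\frac8\pi\sum_im(10B_i)\leq\kappa\,m(V)$. Letting $\delta\to0$ and taking the infimum over $V$, we get $\int^*\hm^1(L_t\cap A')\,dt\leq\kappa\,m(A)$.

If $x\in A\setminus A'$, iteration gives $m(B(x,r))=O(r^3)$. By \eqref{eq:osc}, $A\setminus A'$ is a union of sets $Z_n$, $n\geq1$, such that $|I(\overline B(x,r))|_1\leq nr^2$ for $x\in Z_n$ and $r<1/n$. Cover $Z_n$ by subsets $T_i$ of diameter at most $\delta<1/n$ with $\frac\pi4\sum_i\diam(T_i)^2\leq\hm^2(X)+1$. The sum in \eqref{eq:cover} is then at most $n\sum_i\diam(T_i)^3=O(\delta)$. Hence $\hm^1(L_t\cap Z_n)=0$ for almost every $t$, which completes this step.

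\smallskip
\emph{Step 3: structure of $L_t$.} Step 2 with $g=G$ shows that $L_t$ is good for almost every $t$. No non-empty compact $E\subset L_t$ is relatively open in $L_t$. Otherwise $S_s$ would miss $L_t$ for all small $s$, although $t\in v(S_s)$ for almost every such $s$ by \eqref{eq:enclose}. Exhaust $X$ by the interiors of discs $D_n$. By \ref{C2}, each point of $L_t$ lies in a component of some $L_t\cap D_n$ that is a continuum. If $L_t$ is good, there are only countably many such components.

\smallskip
\emph{Step 4: continuity.} By \eqref{eq:dens2} and \eqref{eq:osc}, $I(x)=\{v(x)\}$ outside a Borel null set $Z$. By Steps 2 and 3, for almost every $t$ the set $L_t$ is a union of good continua $\Sigma$ with $\hm^1(\Sigma\cap Z)=0$. The function $v|_\Sigma$ is continuous and equals $t$ on the dense subset $\Sigma\setminus Z$. Thus $L_t=v^{-1}(t)$ for almost every $t$. Consequently, for \emph{every} $x$, the set $I(x)\setminus\{v(x)\}$ has measure zero. As $I(x)$ is an interval, it equals $\{v(x)\}$. So $v$ is continuous and $L_t=v^{-1}(t)$ for all $t$. Since $e$ was arbitrary, $f$ is continuous.
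\end{proof}

Since $f$ is continuous,
\[
\mu(A)=\int_{\R^2}N(y,f,A)\,dy
\]
defines a Borel measure on $X$ \cite[2.10.10]{Fed69}. Slice this integral along the lines $\langle y,e\rangle=t$ and apply Lemma \ref{lem:good} to the continua that make up $v^{-1}(t)$. Together with \eqref{eq:coarea}, this gives
\begin{equation}\label{eq:slice}
\int^*\!\!\int_{A\cap v^{-1}(t)}\rho_f^l\,d\hm^1\,dt\leq\mu(A)\leq\kappa\int_A(\rho_f^u)^2\,d\hm^2.
\end{equation}
In particular, $\mu$ is finite and $d\mu=j\,d\hm^2$ for a Borel function $0\leq j\leq\kappa(\rho_f^u)^2$.

Let $U_1,U_2,\dots$ be a base for the topology of $X$, and set
\[
A_k=\{x\in U_k:N(f(x),f,U_k)=1\},\qquad A_0=X\setminus\bigcup_{k\geq1}A_k.
\]
These sets are Borel, because $\{y:N(y,f,U_k)\geq2\}$ is $\sigma$-compact. A point of $A_0$ is not isolated in its fiber, so that fiber is infinite. As $\mu(X)<\infty$, it follows that $|f(A_0)|_2=0$ and $\mu(A_0)=0$. We may thus take $j=0$ on $A_0$. For $k\geq1$ and $y\in\R^2$, put
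\[
\theta_k(y)=\liminf_{r\to0}\frac{m(U_k\cap f^{-1}(B(y,r)))}{\pi r^2}.
\]

\begin{lemma}\label{lem:diff}
For almost every $x\in X$,
\begin{equation}\label{eq:source}
J_f(x)=\limsup_{r\to0}\frac{\mu(B(x,r))}{\pi r^2}\leq j(x).
\end{equation}
For $k\geq1$ and almost every $x\in A_k$, with the convention $\infty\cdot0=0$,
\begin{equation}\label{eq:target}
\theta_k(f(x))\,j(x)\leq\rho_f^u(x).
\end{equation}
\end{lemma}

\begin{proof}
Using open balls in the definition of $J_f$ does not change it. For each $k\geq0$, every Borel set $S\subset A_k$ satisfies $\mu(S)=|f(S)|_2$. So by \eqref{eq:dens1}, for almost every $x\in A_k$ and $B=B(x,r)$,
\[
\mu(B)-o(r^2)=\mu(B\cap A_k)\leq|f(B)|_2\leq\mu(B).
\]
This and \eqref{eq:dens2} prove \eqref{eq:source}.

By Lebesgue's differentiation theorem in $\R^2$, the Borel function $\theta_k$ is the density of the absolutely continuous part of $\nu=f_*(m|_{U_k})$. If $S\subset A_k$ is compact, then $f|_S$ is injective and $U_k\cap f^{-1}(f(S))=S$. Hence
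\[
\int_S(\theta_k\circ f)\,j\,d\hm^2=\int_{f(S)}\theta_k\,dy\leq\nu(f(S))=\int_S\rho_f^u\,d\hm^2,
\]
and \eqref{eq:target} follows by inner regularity.
\end{proof}

\section{Proof of the main theorem}

We return to a general metric surface $X$. Say that a curve $\gamma$ is \emph{regular} at an interior time $s$ if $f\circ\gamma$ is differentiable at $s$ and, for every $b<1$, some $1$-Lipschitz $w\colon X\to\R$ has $(w\circ\gamma)'(s)>b$.

If $f\circ\gamma$ is absolutely continuous, then $\gamma$ is regular at almost every time. Indeed, as in \cite[Theorem 4.1.6]{AT04}, let $w_i=d(\cdot,q_i)$ for a dense sequence $(q_i)$, and put $\sigma=\sup_i|(w_i\circ\gamma)'|\leq1$. Then $d(\gamma(s_1),\gamma(s_2))\leq\int_{s_1}^{s_2}\sigma$ for all $s_1<s_2$. Hence $\ell(\gamma)\leq\int\sigma$, which forces $\sigma=1$ almost everywhere.

Theorem \ref{thm:main} reduces to the following pointwise statement.

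\begin{proposition}\label{prop:point}
Almost every $x\in X$ has these two properties. If $\rho_f^u(x)=0$, then $J_f(x)=0$. If $\gamma$ is any curve that is regular at $s$ and has $\gamma(s)=x$, then
\begin{equation}\label{eq:point}
\frac1\pi\,\rho_f^l(x)\,|(f\circ\gamma)'(s)|\leq J_f(x)\leq4\,\rho_f^u(x)\,|(f\circ\gamma)'(s)|.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $J_f$ is Borel, since it can be computed from open balls of rational radii and $x\mapsto|f(B(x,r))|_2$ is lower semicontinuous. Almost every curve spends zero time in the exceptional set of Proposition \ref{prop:point}. So \eqref{eq:speed} and \eqref{eq:point} hold at almost every time on almost every curve.

It follows that the function equal to $\pi J_f/\rho_f^l$ where $\rho_f^l>0$, and to $\rho_f^u$ elsewhere, is a weak upper gradient. The minimality of $\rho_f^u$ gives the first inequality in \eqref{eq:main}.

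Next, let $h=J_f/(4\rho_f^u)$ where $\rho_f^u>0$, and $h=0$ elsewhere. At almost every time on almost every curve,
\[
h\circ\gamma\leq|(f\circ\gamma)'|\leq\rho_f^u\circ\gamma.
\]
So almost every curve spends zero time in $F=\{h>\rho_f^u\}$, and $\rho_f^u\chi_{X\setminus F}$ is a weak upper gradient. Since $\rho_f^u>0$ on $F$, minimality shows that $F$ is null. Thus $h$ is a weak lower gradient, and $h\leq\rho_f^l$ almost everywhere. This is the second inequality in \eqref{eq:main} on $\{\rho_f^u>0\}$. On $\{\rho_f^u=0\}$ it is part of Proposition \ref{prop:point}.

By \eqref{eq:main}, the inequality $(\rho_f^u)^2\leq CJ_f$ implies $\rho_f^u\leq4C\rho_f^l$, and $\rho_f^u\leq K\rho_f^l$ implies $(\rho_f^u)^2\leq\pi KJ_f$. Hence the classes $\FDA$ and $\FDP$ coincide. Moreover, $J_f$ and $\rho_f^l$ have the same zero set, up to a null set. On it $K_f=C_f=1$, and off it $K_f/C_f=J_f/(\rho_f^u\rho_f^l)\in[1/\pi,4]$ almost everywhere. This proves (1) and (2).
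\end{proof}

\subsection{Level sets crossing a curve}
It remains to prove Proposition \ref{prop:point}. Its claims concern only an arbitrarily small neighborhood of $x$. We cover $X$ by countably many precompact open sets homeomorphic to $\R^2$, and may thus work under the assumptions of Section \ref{sec:levels}. Both halves of \eqref{eq:point} come from the next lemma.

\begin{lemma}\label{lem:cross}
Let $\gamma$ be a curve defined near $0$, let $U$ be an open neighborhood of $x=\gamma(0)$, and let $a,b>0$. Suppose that $w,\phi\colon X\to\R$ are continuous and vanish at $x$, that $\phi>0$ on $U\setminus\{x\}$, and that
\[
(w\circ\gamma)'(0)>b,\qquad\phi(\gamma(s))\leq a|s|\quad\text{for }s\text{ near }0.
\]
Then for all small $r>0$ and all $|t|<br/a$ there is a continuum $\Sigma_t\subset U\cap w^{-1}(t)$ with
\[
\phi(\Sigma_t)\supset[\,a|t|/b,\ r\,].
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $w(\gamma(s))/s>b$ and $\phi(\gamma(s))\leq a|s|$ for $0<|s|\leq\delta$. Then $\gamma(\pm\delta)\neq x$, so there is a disc $D\subset U$ that contains $x$ in its interior and omits $\gamma(\pm\delta)$. Let $r$ be so small that $r<a\delta$, $r<\min_{\partial D}\phi$, and $\gamma([-r/a,r/a])\subset D$.

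If $|t|<br/a$, then $w(\gamma(-\delta))<t<w(\gamma(\delta))$. By \ref{C1}, some component $L$ of $w^{-1}(t)$ separates $\gamma(-\delta)$ from $\gamma(\delta)$. So $L$ contains a point $\gamma(s)$ with $|s|\leq\delta$, and necessarily $|s|\leq|t|/b$. This point lies in $D$ and satisfies $\phi(\gamma(s))\leq a|t|/b$. On the other hand $L\not\subset D$, because $X\setminus D$ is connected and contains $\gamma(\pm\delta)$. By \ref{C2}, the component $\Sigma_t$ of $\gamma(s)$ in $L\cap D$ meets $\partial D$, where $\phi>r$. The claim follows from the intermediate value theorem.
\end{proof}

The lengths of the intervals in Lemma \ref{lem:cross} integrate to
\begin{equation}\label{eq:triangle}
\int_{-br/a}^{br/a}\Big(r-\frac{a|t|}{b}\Big)\,dt=\frac{b}{a}\,r^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:point}]
By Lemma \ref{lem:diff} and \eqref{eq:dens1}, almost every $x$ satisfies \eqref{eq:source}, satisfies \eqref{eq:target} for every $k\geq1$ with $x\in A_k$, and satisfies
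\begin{equation}\label{eq:small}
m\big(B(x,r)\cap\{\rho_f^l\leq c\}\big)=o(r^2)\quad\text{for every rational }c<\rho_f^l(x).
\end{equation}
Fix such an $x$. The first property follows from $J_f(x)\leq j(x)\leq\kappa\rho_f^u(x)^2$. For the second, let $\gamma$ be regular at $s=0$ with $\gamma(0)=x$, and put $\lambda=|(f\circ\gamma)'(0)|$.

\smallskip
\emph{The lower bound.} We may assume that $\lambda$ and $\rho_f^l(x)$ are positive. Let $0<b<\lambda$, let $0<c<\rho_f^l(x)$ be rational, and put $e=(f\circ\gamma)'(0)/\lambda$. Apply Lemma \ref{lem:cross} with
\[
w=\langle f-f(x),e\rangle,\qquad\phi=d(\cdot,x),\qquad a=1,\qquad U=X.
\]
Write $B=B(x,r)$. Since $\phi$ is $1$-Lipschitz, $\hm^1(B\cap w^{-1}(t))\geq r-|t|/b$ for $|t|<br$. Integrate in $t$, using \eqref{eq:slice} on $B\cap\{\rho_f^l>c\}$ and \eqref{eq:coarea} on the rest of $B$. By \eqref{eq:triangle} and \eqref{eq:small},
\[
br^2\leq\frac{\mu(B)}{c}+\kappa\,m\big(B\cap\{\rho_f^l\leq c\}\big)=\frac{\mu(B)}{c}+o(r^2).
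\]
Now \eqref{eq:source} gives $bc\leq\pi J_f(x)$. Let $b\to\lambda$ and $c\to\rho_f^l(x)$.

\smallskip
\emph{The upper bound.} By \eqref{eq:source} we may assume that $j(x)>0$, so that $x\in A_k$ for some $k\geq1$. Let $a>\lambda$ and $0<b<1$. By regularity there is a $1$-Lipschitz $w$ with $w(x)=0$ and $(w\circ\gamma)'(0)>b$. Apply Lemma \ref{lem:cross} to this $w$, with
\[
\phi=|f-f(x)|,\qquad U=U_k.
\]
Here $\phi>0$ on $U\setminus\{x\}$ by the definition of $A_k$. Write $V=U_k\cap\{\phi<r\}$. By \eqref{eq:eilenberg}, the level set $w^{-1}(t)$, and with it $\Sigma_t$, is good for almost every $t$. For such $t$ with $|t|<br/a$, Lemma \ref{lem:good} gives
\[
r-\frac{a|t|}{b}\leq|\phi(\Sigma_t\cap V)|_1\leq\hm^1(f(\Sigma_t\cap V))\leq\int_{V\cap w^{-1}(t)}\rho_f^u\,d\hm^1.
\]
Integrating in $t$ and using \eqref{eq:triangle} and \eqref{eq:eilenberg}, we obtain $br^2/a\leq\frac4\pi m(V)$ for all small $r$. Thus $\theta_k(f(x))\geq b/(4a)$, and \eqref{eq:source} and \eqref{eq:target} yield
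\[
J_f(x)\leq j(x)\leq\frac{4a}{b}\,\rho_f^u(x).
\]
Letting $a\to\lambda$ and $b\to1$ proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
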